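\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}

\numberwithin{equation}{section}
\newcommand{\PS}[1]{{\mathbb P}^{#1}}
\newcommand{\Op}[1]{{\mathcal O}_{{\mathbb P}^{#1}}}
\newcommand{\mO}{{\mathcal O}}
\newcommand{\mN}{{\mathcal N}}
\newcommand{\mE}{{\mathcal E}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[An Equation for the Jumping Conics]{An Equation for the Jumping Conics \\
of a Semistable Bundle on the Projective Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vitter's theorem on the jumping conics of a
semistable rank 2 bundle $E$ on $\PS{2}$. They form a hypersurface in
$\PS{5}$, of degree $c_{2}(E)$ or $c_{2}(E)-1$ according as $c_{1}(E)$
is $0$ or $-1$, in which the smooth conics are scheme-theoretically
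dense. When $c_{1}(E)=0$ the equation is an explicit determinant of size
$c_{2}(E)$, built from the matrices that detect jumping lines.
\end{abstract}

\maketitle

\section{Introduction} \label{S:intro}

A vector bundle $E$ on $\PS{2}$ splits on every smooth rational curve,
and much can be learned about $E$ from the curves on which the splitting
is unusually unbalanced. Suppose that $E$ is semistable of rank 2, with
$c_{1}(E)=0$ or $-1$. For lines the picture is classical. By the theorem
of Grauert and M\"ulich, the two summands on a general line differ in
degree by at most one. When $c_{1}(E)=0$, the remaining lines make up
Barth's curve $J_{1}$ of jumping lines, which has degree $c_{2}(E)$
\cite{Barth-P2,Barth-sb}. Its equation is $\det \hat l=0$, where
$$
\hat l \colon H^{1}(E(-2)) \longrightarrow H^{1}(E(-1))
$$
is multiplication by the linear form $l$.

The analogue for conics is the main theorem of Vitter's paper
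\cite[Theorem 2]{Vitter}. It says that the jumping conics form a
hypersurface $J_{2}\subset\PS{5}$ of degree $c_{2}(E)+c_{1}(E)$, and that
$J_{2}$ is the scheme-theoretic closure of the locus of smooth jumping
conics. We prove the whole of this statement (Theorem~\ref{Thm:main})
from the Grauert-M\"ulich theorem for lines, a few cohomology sequences,
and linear algebra.

The hard case has been $c_{1}(E)=0$, where no twist $E(k)$ has Euler
characteristic zero on a conic. Our solution is a formula. Choose
coordinates so that the line $x_{2}=0$ does not jump, and bases so that
$\hat x_{2}$ is the identity matrix. Every conic has an equation
$ab-cx_{2}=0$ with $a,b,c$ linear, and the equation of $J_{2}$ is
\begin{equation} \label{E:formula}
f(ab-cx_{2})=\det(\hat a\hat b-\hat c).
\end{equation}
The right side is a polynomial in the coefficients of the conic because
$PQ$ and $QP$ always have the same characteristic polynomial. Its degree
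is the size of the matrices. The singular conics are dealt with by
putting $c=0$. This replaces the bundles on ruled surfaces, Hurtubise's
normal forms, the symmetric square and the blowing-down argument used in
\cite{Vitter}.

For $c_{1}(E)=-1$ we keep Vitter's determinant. What has to be shown is
that it is non-zero on some singular conic, and for this \cite{Vitter}
appeals to Hulek's theorem on jumping lines of the second kind
\cite{Hulek}. We use one elementary modification instead
(Proposition~\ref{Prop:pair}). In neither case do we need the
Grauert-M\"ulich theorem for conics \cite[Theorem 1]{Vitter}. Its rank 2
case on $\PS{2}$ comes out of the proof, and we do not discuss its other
cases.

After the proof we check that our scheme structure is the one in
\cite{Vitter} (Proposition~\ref{Prop:same}) and recover the bound given
there for the multiplicity of $J_{2}$ (Corollary~\ref{Cor:mult}).
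Section~\ref{S:(0,2)} contains an example.

As Vitter records, the definition of jumping conics and the statement of
the degree appear earlier in Manaresi \cite{Manaresi}, who argues by
deforming bundles on pairs of lines. Ran \cite{Ran} counts jumping
rational curves of any degree by Grothendieck-Riemann-Roch. The closest
earlier work, and the shortest argument we know of, is Logachev's note
\cite{Logachev}. For $c_{1}(E)=0$ he passes to the rank 4 bundle
$E\otimes\Omega^{1}$, builds a cup product pairing on its cohomology,
and proves that it is skew. The smooth jumping conics are then cut out by
a Pfaffian of size $2c_{2}(E)$. He takes triviality on the general conic
as known, and does not treat singular conics, the closure statement, or
$c_{1}(E)=-1$. Formula (\ref{E:formula}) has half the size, involves no
auxiliary bundle on the plane and no pairing, and settles the singular
and the general conic at once.

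The ingredients of (\ref{E:formula}) are not new. The maps $\hat l$ are
Barth's, and normalizing one of them to the identity is familiar from
\cite{Barth-P2,Donaldson}. Presenting a line bundle on a plane curve by a
matrix of linear forms is classical \cite{Beauville}. Testing $E$ against
one-dimensional sheaves by a determinant of cohomology is the
construction behind Le Potier's strange duality, which Danila
\cite{Danila} studies for conics by descent to moduli spaces.

\section{Preliminaries} \label{S:pre}

We work over the complex numbers. Let $E$ be a rank 2 bundle on $\PS{2}$
with $c_{1}(E)=0$ or $-1$, and write $E_{D}$ for its restriction to a
curve $D$. Then $E$ is semistable if and only if
\begin{equation} \label{E:ss}
h^{0}(E(-1))=0 \text{ when } c_{1}(E)=0, \qquad
h^{0}(E)=0 \text{ when } c_{1}(E)=-1
\end{equation}
\cite[Ch.II, Sec.1.2]{OSS}. Assume this from now on. The Grauert-M\"ulich
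theorem \cite[Ch.II, Sec.2.1]{OSS} says that, for a general line $L$,
\begin{equation} \label{E:GM}
E_{L}\cong \mO_{L}\oplus\mO_{L}(c_{1}(E)).
\end{equation}
The lines for which (\ref{E:GM}) fails are the jumping lines.

Since $E^{*}\cong E(-c_{1}(E))$, Serre duality and (\ref{E:ss}) give
$h^{2}(E(k))=0$ for $k\geq -2$. By Riemann-Roch,
$\chi(E(k))=(k+1)(k+2+c_{1}(E))-c_{2}(E)$. Hence
\begin{align}
h^{1}(E(-2))&=h^{1}(E(-1))=c_{2}(E) &&\text{when } c_{1}(E)=0,
\label{E:dim0}\\
h^{1}(E(-2))&=h^{1}(E)=c_{2}(E)-1 &&\text{when } c_{1}(E)=-1.
\label{E:dim1}
\end{align}

The kernel $E'$ of a surjection from $E$ to a line bundle on the line
$l=0$ is called an elementary modification of $E$. Near the line it has
the local form $\mO\oplus l\mO\subset\mO\oplus\mO$, so it is a rank 2
bundle with $c_{1}(E')=c_{1}(E)-1$.

\section{Generic Splitting on Pairs of Lines} \label{S:generic}

A non-zero quadratic form $\xi=\sum_{i\leq j}\xi_{ij}x_{i}x_{j}$ in
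$x_{0},x_{1},x_{2}$ defines a conic $C_{\xi}$ and a point of $\PS{5}$.
The singular conics are the pairs of lines $L_{1}+L_{2}$, with
$L_{1}=L_{2}$ allowed. They form the discriminant cubic $S\subset\PS{5}$,
which is irreducible because it is an image of
${\PS{2}}^{*}\times{\PS{2}}^{*}$.

\begin{Prop} \label{Prop:pair}
If $E$ is semistable of rank 2 with $c_{1}(E)=-1$, then $h^{0}(E_{C})=0$
for some singular conic $C$.
\end{Prop}

This is also a consequence of \cite{Hulek} or of \cite[Sec.2]{Ran}. Here
is a direct proof.

\begin{proof}
Take a line $L_{1}$ with
$E_{L_{1}}\cong\mO_{L_{1}}\oplus\mO_{L_{1}}(-1)$, and let $E'$ be the
kernel of $E\to\mO_{L_{1}}(-1)$. Then $c_{1}(E'(1))=0$ and
$h^{0}(E')\leq h^{0}(E)=0$, so $E'(1)$ is semistable by (\ref{E:ss}).
Applying (\ref{E:GM}) to $E'(1)$, we find a line $L_{2}$ with
$E'_{L_{2}}\cong\mO_{L_{2}}(-1)^{\oplus 2}$. Let $l_{i}$ be an equation
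of $L_{i}$. Since $E'/l_{1}E(-1)\cong\mO_{L_{1}}$, the successive
quotients of
$$
l_{1}l_{2}E(-2)\ \subset\ l_{2}E'(-1)\ \subset\ E'\ \subset\ E
$$
are $\mO_{L_{1}}(-1)$, $\mO_{L_{2}}(-1)^{\oplus 2}$ and
$\mO_{L_{1}}(-1)$. None of them has a non-zero section, so neither has
$E/l_{1}l_{2}E(-2)=E_{L_{1}+L_{2}}$.
\end{proof}

\section{Jumping Conics} \label{S:jumping}

We use the definitions of \cite{Vitter}. On a smooth conic
$C\cong\PS{1}$ the bundle $E$ has degree $2c_{1}(E)$, so
$$
E_{C}\cong\Op{1}(c_{1}(E)+m)\oplus\Op{1}(c_{1}(E)-m)
$$
for an integer $m\geq 0$, the jump size. The conic jumps if $m>0$. When
$c_{1}(E)=0$, a singular conic jumps if it contains a jumping line. When
$c_{1}(E)=-1$, an arbitrary conic $C$ jumps if $h^{0}(E_{C})>0$; for
smooth $C$ this is again the condition $m>0$.

\begin{Thm} \label{Thm:main}
Let $E$ be a semistable rank 2 bundle on $\PS{2}$ with $c_{1}(E)=0$ or
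$-1$. There is a non-zero form $f$ on $\PS{5}$, of degree $c_{2}(E)$ in
the first case and $c_{2}(E)-1$ in the second, whose zeros are exactly
the jumping conics of $E$. The hypersurface $J_{2}$ defined by $f$ is the
scheme-theoretic closure of its open subscheme $J_{2}\smallsetminus S$
of smooth jumping conics.
\end{Thm}

A hypersurface of degree $0$ is empty, and the determinant of a matrix of
size $0$ is $1$.

The last assertion follows as soon as $f$ is non-zero at one point of
$S$. Indeed, the irreducible equation $s$ of $S$ then does not divide
$f$. The closure of $J_{2}\smallsetminus S$ is defined by the ideal
$\{g \mid s^{k}g\in(f)\text{ for some }k\}$, and by unique factorization
this ideal is $(f)$. So in each case we need a form of the right degree,
with the right zeros, that does not vanish on all of $S$.

\begin{proof}[Proof of Theorem~\ref{Thm:main} when $c_{1}(E)=-1$]
Let $f(\xi)$ be the determinant, in fixed bases, of the multiplication
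map $\xi\colon H^{1}(E(-2))\to H^{1}(E)$. By (\ref{E:dim1}), $f$ is a
form of degree $c_{2}(E)-1$. Because $h^{0}(E)=0$, the sequence
$0\to E(-2)\to E\to E_{C_{\xi}}\to 0$ identifies the kernel of this map
with $H^{0}(E_{C_{\xi}})$. Thus $f(\xi)=0$ exactly when $C_{\xi}$ jumps.
By Proposition~\ref{Prop:pair}, $f$ does not vanish on all of $S$.
\end{proof}

For $c_{1}(E)=0$ we need one fact about matrices.

\begin{Prop} \label{Prop:matrices}
Let $l\mapsto\hat l$ be a linear map from the linear forms in
$x_{0},x_{1},x_{2}$ to the $n\times n$ matrices, with $\hat x_{2}=I$.
There is a form $f$ of degree $n$ in the coefficients $\xi_{ij}$ such
that
$$
f(ab-cx_{2})=\det(\hat a\hat b-\hat c)
$$
for all linear forms $a$, $b$, $c$.
\end{Prop}

\begin{proof}
Write $a=\sum a_{i}x_{i}$, $b=\sum b_{i}x_{i}$, $\xi=ab-cx_{2}$ and
$\delta=a_{0}b_{1}-a_{1}b_{0}$. Note that
$\delta^{2}=\xi_{01}^{2}-4\xi_{00}\xi_{11}$. Let $T$ be the linear map on
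quadratic forms with
$T(x_{i}x_{j})=\frac12(\hat x_{i}\hat x_{j}+\hat x_{j}\hat x_{i})$, and
let $K=\frac12(\hat x_{0}\hat x_{1}-\hat x_{1}\hat x_{0})$. Since
$\hat x_{2}=I$, we have $T(cx_{2})=\hat c$ and
$\hat a\hat b-\hat b\hat a=2\delta K$. Therefore
$$
\hat a\hat b-\hat c=T(\xi)+\delta K, \qquad
\hat b\hat a-\hat c=T(\xi)-\delta K.
$$

These two matrices have the same determinant. This is obvious if
$\delta=0$. If $\delta\neq 0$, then $a,b,x_{2}$ are independent, so
$c=\alpha a+\beta b+\gamma x_{2}$ for some scalars $\alpha,\beta,\gamma$.
With $P=\hat a-\beta I$, $Q=\hat b-\alpha I$ and
$\lambda=\gamma+\alpha\beta$, the two matrices are $PQ-\lambda I$ and
$QP-\lambda I$, and $PQ$ and $QP$ have the same characteristic
polynomial.

Hence $\det(\hat a\hat b-\hat c)$ is the value at $t=\delta$ of
$$
\tfrac12\bigl(\det(T(\xi)+tK)+\det(T(\xi)-tK)\bigr).
$$
This polynomial is homogeneous of degree $n$ in $(\xi,t)$ and even in
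$t$. Substituting $\xi_{01}^{2}-4\xi_{00}\xi_{11}$ for $t^{2}$ gives $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main} when $c_{1}(E)=0$]
For a linear form $l$, let $\hat l\colon H^{1}(E(-2))\to H^{1}(E(-1))$ be
multiplication by $l$. Both spaces have dimension $c_{2}(E)$ by
(\ref{E:dim0}). If $l$ defines the line $L$, the sequence
$0\to E(-2)\to E(-1)\to E_{L}(-1)\to 0$ and (\ref{E:ss}) give
$\Ker\hat l\cong H^{0}(E_{L}(-1))$. So $L$ jumps exactly when
$\det\hat l=0$. By (\ref{E:GM}) we can choose coordinates in which
$\hat x_{2}$ is invertible, and then bases in which $\hat x_{2}=I$. Let
$f$ be the form of degree $c_{2}(E)$ given by
Proposition~\ref{Prop:matrices}.

A singular conic has an equation $\xi=ab$, and taking $c=0$ gives
\begin{equation} \label{E:product}
f(ab)=\det\hat a\cdot\det\hat b.
\end{equation}
This vanishes exactly when one of the two lines jumps. Moreover
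$f(x_{2}^{2})=1$, so $f$ does not vanish on all of $S$.

Now let $C=C_{\xi}$ be smooth, of jump size $m$. By factoring the binary
form $\xi(x_{0},x_{1},0)$, write $\xi=ab-cx_{2}$. Define a sheaf $N$ by
\begin{equation} \label{E:N}
0\longrightarrow\Op{2}(-2)^{\oplus 2}
\overset{M}{\longrightarrow}\Op{2}(-1)^{\oplus 2}
\longrightarrow N\longrightarrow 0, \qquad
M=\begin{pmatrix} a & c\\ x_{2} & b\end{pmatrix}.
\end{equation}
It is annihilated by $\det M=\xi$. The matrix $M$ has rank exactly one at
each point of $C$, because a common zero of its entries would be a
singular point of $C$. So $N$ is a line bundle on $C$. By (\ref{E:N}),
$\chi(N)=0$, and thus $N\cong\Op{1}(-1)$ and $h^{0}(E\otimes N)=m$.

Tensor (\ref{E:N}) with $E$. Since $h^{0}(E(-1))=0$, we obtain
\begin{equation} \label{E:kernel}
H^{0}(E\otimes N)\cong
\Ker\begin{pmatrix}\hat a & \hat c\\ I & \hat b\end{pmatrix}
=\{(-\hat bv,v)\mid(\hat a\hat b-\hat c)v=0\}.
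\end{equation}
Hence $m=\dim\Ker(\hat a\hat b-\hat c)$, and $C$ jumps exactly when
$f(\xi)=0$.
\end{proof}

This completes the proof of Theorem~\ref{Thm:main}. In particular, a
general conic has jump size $0$.

The rest of this section compares $J_{2}$ with the scheme in
\cite{Vitter}. For $c_{1}(E)=-1$ the two have the same equation. For
$c_{1}(E)=0$, recall Barth's jumping divisor \cite[Sec.6]{Barth-sb} of a
bundle $\mE$ on a family $\pi\colon\PS{1}\times U\to U$, trivial on the
general fiber. It is defined by the determinant of any square
presentation of $R^{1}\pi_{*}\mE(-1)$, that is, by the zeroth Fitting
ideal of this sheaf. The family of smooth conics is analytically locally
a product, so this defines a divisor on $\PS{5}\smallsetminus S$.
Vitter's scheme is the closure of that divisor, which he describes in an
equivalent form due to Hurtubise \cite{Hurtubise}.

\begin{Prop} \label{Prop:same}
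If $c_{1}(E)=0$, then $J_{2}\smallsetminus S$ is Barth's jumping divisor.
Hence $J_{2}$ is the scheme of \cite{Vitter}, and it does not depend on
the choice of the line $x_{2}=0$.
\end{Prop}

\begin{proof}
The two divisors have the same support. None of their components lies in
the quadric $\xi_{01}^{2}=4\xi_{00}\xi_{11}$, because this quadric is
irreducible and contains the point $x_{2}^{2}\notin J_{2}$. So it is
enough to compare them near a smooth conic that meets $x_{2}=0$ in two
distinct points. On a small neighborhood $U$ of such a conic, $a$, $b$
and $c$ can be chosen to depend holomorphically on $\xi$. Then
(\ref{E:N}), read on $\PS{2}\times U$, defines a line bundle $\mN$ on the
family of conics, of degree $-1$ on the fibers. Tensor with $E$ and take
direct images on $U$. As $h^{2}(E(-2))=0$, the block matrix in
(\ref{E:kernel}) is a presentation of $R^{1}\pi_{*}(E\otimes\mN)$. Its
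determinant is $\det(\hat a\hat b-\hat c)=f(\xi)$.
\end{proof}

\begin{Cor} \label{Cor:mult}
If $c_{1}(E)=0$ and $C$ is a smooth conic of jump size $m$, then $J_{2}$
has multiplicity at least $m$ at $C$. In particular, a line of $\PS{5}$
through $C$ and not contained in $J_{2}$ meets $J_{2}$ there with
multiplicity at least $m$.
\end{Cor}

\begin{proof}
By Proposition~\ref{Prop:same} we may take the line $x_{2}=0$ transverse
to $C$. Near $C$, $f$ is then the determinant of the holomorphic matrix
$\hat a\hat b-\hat c$, which has corank $m$ at $C$ by (\ref{E:kernel}).
After a constant change of basis, $m$ of its columns vanish at $C$.
\end{proof}

\section{Semistable Bundles with $c_{1}=0$, $c_{2}=2$} \label{S:(0,2)}

Here $J_{1}$ is a conic, and it determines $J_{2}$ explicitly. Regard
linear forms as column vectors, and write $\det\hat l=l^{t}Gl$ and
$\xi=x^{t}\Xi x$ with $G$ and $\Xi$ symmetric $3\times 3$ matrices. Then
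\begin{equation} \label{E:(0,2)}
f(\xi)=2\tr\bigl((G\Xi)^{2}\bigr)-\bigl(\tr G\Xi\bigr)^{2}.
\end{equation}
To see this, take $\xi=ab$, so that $\Xi=\frac12(ab^{t}+ba^{t})$. We find
$$
\tr G\Xi=a^{t}Gb, \qquad
2\tr\bigl((G\Xi)^{2}\bigr)=(a^{t}Gb)^{2}+(a^{t}Ga)(b^{t}Gb).
$$
By (\ref{E:product}), the two sides of (\ref{E:(0,2)}) agree on the
irreducible cubic $S$. Both have degree 2, so they are equal.

\begin{thebibliography}{12}

\bibitem{Barth-P2}
W.~Barth, \emph{Moduli of vector bundles on the projective plane},
Invent. Math. \textbf{42} (1977), 63--91.

\bibitem{Barth-sb}
W.~Barth, \emph{Some properties of stable rank-2 vector bundles on
$\mathbf{P}_{n}$}, Math. Ann. \textbf{226} (1977), 125--150.

\bibitem{Beauville}
A.~Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J.
\textbf{48} (2000), 39--64; arXiv:math/9910030.

\bibitem{Danila}
G.~Danila, \emph{R\'esultats sur la conjecture de dualit\'e \'etrange sur
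le plan projectif}, arXiv:math/0004068.

\bibitem{Donaldson}
S.~K. Donaldson, \emph{Instantons and geometric invariant theory}, Comm.
Math. Phys. \textbf{93} (1984), 453--460.

\bibitem{Hulek}
K.~Hulek, \emph{Stable rank-2 vector bundles on $\mathbf{P}_{2}$ with
$c_{1}$ odd}, Math. Ann. \textbf{242} (1979), 241--266.

\bibitem{Hurtubise}
J.~Hurtubise, \emph{Instantons and jumping lines}, Comm. Math. Phys.
\textbf{105} (1986), 107--122.

\bibitem{Logachev}
D.~Logachev, \emph{The set of jumping conics of a locally free sheaf of
dimension 2 on $P^{2}$}, Constructive algebraic geometry, no.~194,
Yaroslavl, 1981, 79--82 (Russian); English translation, arXiv:1301.1866.

\bibitem{Manaresi}
M.~Manaresi, \emph{On the jumping conics of a semistable rank two vector
bundle on $\mathbf{P}^{2}$}, Manuscripta Math. \textbf{69} (1990),
133--151.

\bibitem{OSS}
C.~Okonek, M.~Schneider, and H.~Spindler, \emph{Vector bundles on complex
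projective spaces}, Birkh\"auser, Boston, 1980.

\bibitem{Ran}
Z.~Ran, \emph{The degree of the divisor of jumping rational curves},
Q. J. Math. \textbf{52} (2001), 367--383; arXiv:math/0002101.

\bibitem{Vitter}
A.~Vitter, \emph{Restricting semistable bundles on the projective plane
to conics}, arXiv:math/0310076.

\end{thebibliography}
\end{document}
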